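\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmM}{Main Theorem}
\newtheorem*{thmA}{Theorem A}

\newcommand{\f}{\varphi}
\newcommand{\p}{\psi}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title{From divisors to cusps by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Nezza, Guedj and Lu have shown that the twisted K\"ahler-Ricci flow turns divisorial singularities into Poincar\'e type ones. We give a short proof of their theorem, based on the classical maximum principle and on interior regularity. Each time is treated directly, including those at which a component of the divisor disappears. The proof also replaces the ampleness assumption by a cohomological condition that is necessary and sufficient.
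\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The K\"ahler-Ricci flow can be started from very rough data: from currents with bounded potentials \cite{ST17,BG13}, and even from arbitrary positive closed $(1,1)$-currents \cite{GZ17,DNL17}. Positive Lelong numbers survive for a while, and one would like to describe the evolving metric near them.

Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$, with a smooth volume form $dV_X$. Given an $\omega$-plurisubharmonic ($\omega$-psh) function $\f_0$, let $\f_t$ be the maximal solution of
\begin{equation}\label{eq:MA}\tag{MA}
(\omega+dd^c\f_t)^n=e^{\dot\f_t}dV_X
\end{equation}
starting from $\f_0$. It is the decreasing limit of smooth solutions (see Section \ref{sec:max}). The currents $\omega_t=\omega+dd^c\f_t$ form the twisted K\"ahler-Ricci flow
\begin{equation}\label{eq:KR}\tag{KR}
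\partial_t\omega_t=-\Ric(\omega_t)+\Ric(dV_X).
\end{equation}

Let $D=\sum_{j=1}^rD_j$ be a simple normal crossing divisor with smooth components. Let $s_j$ be a section of $\mathcal O(D_j)$ defining $D_j$, and let $h_j$ be a hermitian metric on $\mathcal O(D_j)$ with curvature $\Theta_j$. We set $\ell_j=\log|s_j|^2_{h_j}$ and $dd^c=\frac{i}{2\pi}\partial\bar\partial$, so that $dd^c\ell_j=[D_j]-\Theta_j$. The purpose of this note is to give a simpler proof of the following result of Di Nezza, Guedj and Lu \cite{DGL26a}.

\begin{thmM}
Assume that each $D_j$ is ample and that $\f_0=\sum_jm_j\ell_j$ is $\omega$-psh, where $m_j\ge0$. Then:
\begin{itemize}
\item for every $t>0$ one has $\omega_t=\sum_j\max(m_j-t,0)[D_j]+\beta_t$, where $\beta_t$ is of Poincar\'e type along $\bigcup_{m_j\ge t}D_j$ and has bounded curvature off this divisor;
\item for $t>\max_jm_j$, $\omega_t$ is a K\"ahler form on $X$.
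\end{itemize}
\end{thmM}

Poincar\'e type is meant in the strong sense of Definition \ref{def:P}, which includes bounds on all derivatives. The times $t=m_j$ are allowed: the mass on $D_j$ has then vanished, but the cusp is still there. We deduce the Main Theorem from a statement about a single time, in which $D$ need not be ample.

\begin{thmA}
Let $\f_0=\sum_jm_j\ell_j+O(1)$ be $\omega$-psh, where $m_j\geq 0$. Fix $T>0$ such that the class $\{\omega\}-\sum_j\max(m_j-T,0)\{D_j\}$ is K\"ahler. Then
\[
\omega_T=\sum_j\max(m_j-T,0)[D_j]+\beta_T,
\]
where $\beta_T$ is of Poincar\'e type along $\bigcup_{m_j\ge T}D_j$ and has bounded curvature off this divisor.
\end{thmA}

The proof in \cite{DGL26a} is an induction over the intervals cut out by the $m_j$. It relies on the regularity theory of \cite{GZ17,DNL17}, on a comparison principle for singular solutions proved by pluripotential and viscosity methods, on a singular elliptic Monge-Amp\`ere equation, on concavity in time, and on separate two-sided bounds for $\dot\f_t$. None of these is needed here, and all our estimates are made on smooth solutions.

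Two observations make this possible. First, the upper bound $\f\le\p+C$ by the explicit model $\p$ is local, so it holds for any reasonable approximation of the flow off the divisor. This lets us switch to approximants which tend to $+\infty$ along the divisor. Second, for these approximants one application of the maximum principle bounds $\omega_t$ both above and below by a Poincar\'e metric, in terms of $\f-\p$ alone.

\smallskip

Several ingredients come from earlier work. The model $\p$ and the final step in quasi-coordinates \cite{Kob84} are as in \cite{DGL26a}. The upper barrier adapts Ahlfors' proof of the Schwarz lemma \cite{Ahl38}, in the spirit of Giesen and Topping's work on surfaces \cite{GT11}. The lower barrier is the interpolation of \cite[Lemma 2.9]{GZ17}, applied to a mixed cusp and cone potential as in \cite{Gue14}. The test function of Section \ref{sec:c2} has the form used in \cite{Tsu88,ST17,DNL17}; Chau, Li and Shen \cite{CLS17} combine it with the Chern-Lu inequality to produce cusps from bounded potentials. Flows starting from Poincar\'e metrics are studied in \cite{LZ11}. A K\"ahler class condition also appears in \cite[Theorem C]{DGL26b}, which proves completeness on a log resolution before the first critical time.

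\smallskip

{\it Section \ref{sec:model}} recalls the definition of the flow and describes the model. In {\it Section \ref{sec:uniform}} we prove the upper bound (Proposition \ref{pro:upper}), change the approximants (Proposition \ref{pro:unique}), and prove a lower bound at one time (Proposition \ref{pro:lower}). {\it Section \ref{sec:higher}} contains the metric estimate (Theorem \ref{thm:c2}) and the end of the proof.

\section{The flow and its model}\label{sec:model}

\subsection{The maximal solution}\label{sec:max}

A smooth function $u$ of $(t,x)$ is a \emph{subsolution} if $\omega+dd^cu_t>0$ and $(\omega+dd^cu_t)^n\ge e^{\dot u_t}dV_X$. It is a \emph{solution} if moreover equality holds. It is a \emph{supersolution} if $(\omega+dd^cu_t)^n\le e^{\dot u_t}dV_X$ at the points where $\omega+dd^cu_t>0$. We use two elementary facts.

\smallskip

\emph{Comparison.} Let $U\subset X$ be open. Let $u,w$ be continuous on $[0,T]\times\overline U$, and respectively a subsolution and a supersolution on $(0,T]\times U$. If $u\le w$ on the parabolic boundary $(\{0\}\times\overline U)\cup([0,T]\times\partial U)$, then $u\le w$. Indeed, for $\delta>0$, a maximum of $u-w-\delta t$ off this boundary would give both $0<\omega+dd^cu_t\le\omega+dd^cw_t$ and $\dot u>\dot w$, which is impossible.

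\emph{Dini's lemma.} If continuous functions $f_k$ on a compact set decrease to a limit which is everywhere strictly below a continuous function $f$, then $f_k<f$ for large $k$.

\smallskip

By \cite{Dem92,BK07}, $\f_0$ is the decreasing limit of smooth strictly $\omega$-psh functions $\f_0^k$. By \cite{Cao85}, each $\f_0^k$ is the initial value of a smooth solution $\f^k$ on $[0,\infty)\times X$. These solutions decrease with $k$ by comparison, and the \emph{maximal solution} is $\f=\lim_k\f^k$ \cite{GZ17}. We use nothing about $\f$ beyond this definition.

\subsection{The model potential}

From now on $\f_0$ and $T$ are as in Theorem A. We discard the components with $m_j=0$, and set
\[
J=\{j:m_j\ge T\},\qquad M=X\setminus\bigcup_{j\in J}D_j,\qquad \ell=\sum_{j\in J}\ell_j,\qquad\Theta=\sum_{j\in J}\Theta_j .
\]
The case $J=\emptyset$, $M=X$ is allowed. Let $\theta_t=\omega-\sum_{j\in J}(m_j-t)\Theta_j$. By assumption there is a smooth function $g$ with $\theta_T+dd^cg>0$. We fix $S\in(0,T)$ so close to $T$ that
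\[
\theta_t+dd^cg>0\ \text{ for } t\in[S,T],
\qquad\text{and}\qquad
b_j:=1-m_j/S>0\ \text{ for } j\notin J.
\]
Multiplying the $h_j$ by constants affects neither the $\Theta_j$ nor the hypotheses. We may thus assume that $\ell_j\le-R$ for all $j$, where $R\ge1$ will be fixed in Lemma \ref{lem:model}. On $M$ we set
\[
\rho=-2\sum_{j\in J}\log(-\ell_j),\qquad\omega_P=\omega+dd^c\rho,\qquad
\p_t=g+\sum_{j\in J}(m_j-t)\ell_j+t\rho .
\]
Note that $\dot\p=\rho-\ell$. Since $\ell_j\le-\log(-\ell_j)\le0$, and $m_j\geq T$ for $j\in J$, we also have
\begin{equation}\label{eq:proper}
\p_t\le g+T\rho/2\qquad\text{for }0\le t\le T.
\end{equation}
Hence $\p$ is bounded above, and tends to $-\infty$ at $X\setminus M$ uniformly in $t\in[0,T]$. To handle the remaining components we use, for $0<\delta<1/R$, the function
\[
\phi=\p_S+\sum_{j\notin J}\big(e^{b_j\ell_j}+\delta\ell_j\big),
\]
which is smooth on $X\setminus D$ and tends to $-\infty$ at $D$.

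The letters $C,c$ denote positive constants that depend only on the data fixed above, and in particular not on $k$ or $\delta$. Constants $C_k$ may depend on $k$. We write $\alpha\simeq\alpha'$ when $c\,\alpha\le\alpha'\le C\alpha$.

\begin{lem}\label{lem:model}
If $R$ is large enough, the following hold.
\begin{enumerate}
\item $\omega_P\simeq\omega+\sum_{j\in J}\ell_j^{-2}\,d\ell_j\wedge d^c\ell_j$ and $\omega_P^n\simeq e^{\dot\p}dV_X$ on $M$.
\item $\omega+dd^c\p_t\le C\omega_P$ on $[0,T]\times M$, and $\omega+dd^c\p_t\ge c\,\omega_P$ on $[S,T]\times M$.
\item $\omega+dd^c\phi>0$ and $(\omega+dd^c\phi)^n\ge c\,e^{(\phi-\f_0)/S}dV_X$ on $X\setminus D$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider a chart in which the components of $D$ that meet it are hyperplanes $\{z_j=0\}$. There $\partial\ell_j-dz_j/z_j$ is smooth. So for bounded functions $a_j\ge0$, the form $\omega+\sum a_j\,d\ell_j\wedge d^c\ell_j$ is comparable to the euclidean form plus $\sum a_j|z_j|^{-2}\,i\,dz_j\wedge d\bar z_j$. The latter is diagonal, hence
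\begin{equation}\label{eq:vol}
\Big(\omega+\sum_ja_j\,d\ell_j\wedge d^c\ell_j\Big)^n\simeq\prod_j\big(1+a_je^{-\ell_j}\big)\,dV_X .
\end{equation}
Off $D_j$ we have
\[
dd^c\chi(\ell_j)=\chi''(\ell_j)\,d\ell_j\wedge d^c\ell_j-\chi'(\ell_j)\Theta_j .
\]
We apply this to $\chi(x)=-2\log(-x)$ and to $\chi(x)=e^{b_jx}+\delta x$. In both cases $\chi'(\ell_j)$ is uniformly small when $R$ is large, so the terms $\chi'(\ell_j)\Theta_j$ are absorbed by the K\"ahler forms $\omega$ and $\theta_t+dd^cg$, $t\in[S,T]$. As $\omega+dd^c\p_t=\theta_t+dd^cg+t\,dd^c\rho$ on $M$, this gives (2), the first half of (1), and
\[
\omega+dd^c\phi\simeq\omega+\sum_{j\in J}\ell_j^{-2}\,d\ell_j\wedge d^c\ell_j+\sum_{j\notin J}e^{b_j\ell_j}\,d\ell_j\wedge d^c\ell_j .
\]
The second half of (1) follows from \eqref{eq:vol}, since $\ell_j^{-2}e^{-\ell_j}\ge1$. So does (3), because
\[
(\phi-\f_0)/S\le\rho-\ell+\sum_{j\notin J}(b_j-1)\ell_j+C.\qedhere
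\]
\end{proof}

\subsection{Poincar\'e metrics}

\begin{defi}\label{def:P}
A positive closed $(1,1)$-current $\beta$ on $X$ is of \emph{Poincar\'e type} along $X\setminus M$ if
\begin{itemize}
\item it puts no mass on $X\setminus M$, and on $M$ it is a K\"ahler form with $\beta\simeq\omega_P$;
\item $\beta=\theta+dd^c(\kappa\rho+v)$, where $\theta$ is smooth on $X$, $\kappa>0$ is a constant, and $v$ is bounded on $M$ together with all its covariant derivatives with respect to $\omega_P$.
\end{itemize}
\end{defi}

The derivatives of $\rho$ are bounded by the next lemma, so this is the definition of \cite{DGL26a} applied to $\beta/\kappa$. We shall find $\kappa=T$. When $M=X$, it just says that $\beta$ is a K\"ahler form.

We now recall the quasi-coordinates of \cite{Kob84} in a convenient form. Let $P=\{\zeta\in\mathbb C^n:\max|\zeta_i|\le1/2\}$. A family of functions on $P$ or $[0,T]\times P$, indexed by $a\in M$, is called \emph{controlled} if each of its $\mathcal C^q$-norms is bounded independently of $a$.

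\begin{lem}\label{lem:charts}
There are locally biholomorphic maps $\Phi_a:P\to M$ with $\Phi_a(0)=a$, $a\in M$, such that $\Phi_a^*\omega_P$ is uniformly comparable to the euclidean form, and the following are controlled:
\begin{enumerate}
\item $\rho\circ\Phi_a-\rho(a)$, and $f\circ\Phi_a$ for any fixed $f\in\mathcal C^\infty(X)$;
\item the logarithm of the density of $\Phi_a^*(e^{\dot\p}dV_X)$;
\item suitable potentials of $\Phi_a^*\omega_P$ and of $\Phi_a^*(\omega+dd^c\p_t)$.
\end{enumerate}
In particular $\omega_P$ has bounded curvature.
\end{lem}

\begin{proof}
Choose finitely many unit polydisc charts in which $X\setminus M=\{z_1\cdots z_p=0\}$, such that the sets $\{\max|z_i|<1/4\}$ cover $X$. For $a\in M$ in such a set, put $L_i=-\log|a_i|$ for $i\le p$ and
\[
\Phi_a(\zeta)=\big(a_1e^{L_1\zeta_1},\dots,a_pe^{L_p\zeta_p},\,a_{p+1}+\zeta_{p+1},\dots,a_n+\zeta_n\big).
\]
For $i\le p$, the $q$-th derivative of the $i$-th component is at most $L_i^qe^{-L_i/2}$. Hence smooth functions on the chart pull back to controlled ones. Numbering the divisors so that $D_i=\{z_i=0\}$, we have $\ell_i=\log|z_i|^2+f_i$ with $f_i$ smooth. Thus
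\[
-L_i^{-1}\,\ell_i\circ\Phi_a=2(1-\operatorname{Re}\zeta_i)-L_i^{-1}f_i\circ\Phi_a
\]
is controlled. It is also bounded away from $0$, since $-\ell_i\simeq-\log|z_i|$ when $|z_i|\le1/2$. So $\rho\circ\Phi_a+2\sum_{i\le p}\log L_i$ is controlled. This gives (1), and (3) follows by pulling back local potentials of $\omega$ and $\theta_t+dd^cg$. Finally $\Phi_a^*(dz_i/z_i)=L_i\,d\zeta_i$ for $i\le p$, which gives (2) and the comparison with the euclidean form.
\end{proof}

\section{Uniform estimates}\label{sec:uniform}

\subsection{The upper bound}

\begin{defi}
A decreasing sequence $(u^k)$ of solutions on $[0,T]\times M$ is \emph{admissible} if each $u^k$ is bounded from below and $u_0^k$ decreases to $\f_0$ on $M$.
\end{defi}

The sequence $(\f^k)$ is admissible, but the definition imposes no upper bound near $X\setminus M$.

\begin{prop}\label{pro:upper}
The limit $u$ of an admissible sequence satisfies $u\le\p+C$ on $[0,T]\times M$.
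\end{prop}

\begin{proof}
For $L\ge1$ set $U_L=\{\ell>-L\}\Subset M$ and $y=1+\ell/L$. On $U_L$ we have $0<y\le1$, and $|\ell_j|\le L$ for $j\in J$. By Lemma \ref{lem:model}(1) it follows that $L^{-2}d\ell\wedge d^c\ell\le C\omega_P$, hence
\[
-dd^c\log y=\frac{d\ell\wedge d^c\ell}{L^2y^2}+\frac{\Theta}{Ly}\le\frac{C}{y^2}\,\omega_P,
\]
with $C$ independent of $L$. For a constant $K$, consider on $[0,T]\times U_L$ the function
\[
w=\p+(1+t)(K-2n\log y).
\]
By Lemma \ref{lem:model}(2), $\omega+dd^cw_t\le Cy^{-2}\omega_P$. So at the points where this form is positive,
\[
(\omega+dd^cw_t)^n\le C_1y^{-2n}e^{\dot\p}dV_X=C_1e^{-K}e^{\dot w_t}dV_X,
\]
where $C_1$ depends on neither $K$ nor $L$. Fix $K\ge\log C_1$ such that $\f_0<\p_0+K$ on $M$. Then $w$ is a supersolution.

By Dini's lemma, $u^k_0<\p_0+K\le w_0$ on $U_L$ for large $k$. Moreover $w\to+\infty$ at $\partial U_L$ uniformly in $t$, while $u^k$ is bounded on $[0,T]\times\overline{U_L}$. Comparison on slightly smaller domains gives $u\le u^k\le w$ on $[0,T]\times U_L$. Letting $L\to\infty$, so that $y\to1$, we get $u\le\p+(1+T)K$.
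\end{proof}

\subsection{Changing the approximants}\label{sec:change}

\begin{prop}\label{pro:unique}
Every admissible sequence decreases to $\f$ on $[0,T]\times M$.
\end{prop}

\begin{proof}
Let $(u^k)$ and $(w^k)$ be admissible, with limits $u$ and $w$. Fix $k$ and $\delta>0$. The function $w^k$ is bounded from below, whereas $u\to-\infty$ at $X\setminus M$ uniformly in $t$, by Proposition \ref{pro:upper} and \eqref{eq:proper}. Also $u_0=\f_0\le w_0^k$. So for all large $L$ we have $u<w^k+\delta$ on the parabolic boundary of $[0,T]\times U_L$.

By Dini's lemma the same inequality holds for $u^l$ when $l$ is large. Comparison gives $u\le u^l\le w^k+\delta$ on $[0,T]\times U_L$. As $L$, $k$ and $\delta$ are arbitrary, $u\le w$. By symmetry $u=w$, and we may take $w^k=\f^k$.
\end{proof}

We now choose a better sequence. Fix $\e>0$ such that $\tilde\omega=\omega+\e\Theta$ is K\"ahler. The function $\f_0+\e\ell$ is $\tilde\omega$-psh, since
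\[
\tilde\omega+dd^c(\f_0+\e\ell)=\omega+dd^c\f_0+\e\sum_{j\in J}[D_j].
\]
Apply the construction of Section \ref{sec:max} to $\tilde\omega$ and $\f_0+\e\ell$, with the same $dV_X$. This gives a decreasing sequence of smooth functions $\tilde\f^k$ on $[0,T]\times X$. From now on we set
\[
u^k=\tilde\f^k-\e\ell .
\]
On $M$ we have $\omega+dd^cu^k_t=\tilde\omega+dd^c\tilde\f^k_t$ and $\partial_tu^k=\partial_t\tilde\f^k$. Hence $u^k$ is a solution, and on $[0,T]\times M$
\begin{equation}\label{eq:qual}
u^k\ge-\e\ell-C_k,\qquad|\partial_tu^k|\le C_k,\qquad C_k^{-1}\omega\le\omega+dd^cu^k_t\le C_k\omega .
\end{equation}
In particular $(u^k)$ is admissible, so it decreases to $\f$. What we have gained over $(\f^k)$ is the term $-\e\ell$, which will keep maximum points away from $X\setminus M$.

\subsection{The lower bound}

\begin{prop}\label{pro:lower}
For all $k$ we have $u^k_S\ge\p_S-C$ on $M$.
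\end{prop}

\begin{proof}
On $[0,S]\times(X\setminus D)$ consider
\[
w_t=\Big(1-\frac tS\Big)u^k_0+\frac tS\,\phi+nt\Big(\log\frac tS-1\Big)-Kt,
\]
where $K\ge0$ and $e^{-K}$ is at most the constant $c$ of Lemma \ref{lem:model}(3). For $t>0$ we have $\omega+dd^cw_t\ge\frac tS(\omega+dd^c\phi)>0$. Since $u^k_0\ge\f_0$,
\[
(\omega+dd^cw_t)^n\ge(t/S)^n\,e^{(\phi-u_0^k)/S-K}dV_X=e^{\dot w_t}dV_X .
\]
Thus $w$ is a subsolution, and $w_0=u_0^k$. By \eqref{eq:qual}, $w_t-u^k_t\le\frac tS(\phi+C_k)$, which is nonpositive in a neighborhood of $D$ because $\phi\to-\infty$ there. Comparison gives $u^k_S\ge w_S=\phi-(n+K)S$ on $X\setminus D$. Letting $\delta\to0$ we obtain $u_S^k\ge\p_S-(n+K)S$ on $X\setminus D$, hence on $M$ by continuity.
\end{proof}

\section{Higher order estimates}\label{sec:higher}

\subsection{The $\mathcal C^2$-estimate}\label{sec:c2}

We need the pointwise inequalities of Aubin-Yau \cite{Siu87} and Chern-Lu \cite{Lu68}; see also \cite{SW13}. Here $\Ric(\alpha)=-dd^c\log\alpha^n$ and $\Delta_\alpha=\tr_\alpha dd^c$.

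\begin{lem}\label{lem:AY}
Let $\alpha$ be a K\"ahler form on $M$, and set $\sigma=\tr_{\omega_P}\alpha$ and $\tau=\tr_\alpha\omega_P$. Then
\[
\Delta_\alpha\log\sigma\ge-\frac{\tr_{\omega_P}\Ric(\alpha)}{\sigma}-B_0\tau,
\qquad
\Delta_\alpha\log\tau\ge\frac{\langle\Ric(\alpha),\omega_P\rangle_\alpha}{\tau}-B_0\tau,
\]
where $B_0$ depends only on $n$ and on a bound for the curvature of $\omega_P$.
\end{lem}

\begin{theorem}\label{thm:c2}
Set $v^k=u^k-\p$ and $\omega^k_t=\omega+dd^cu^k_t$. There are constants $A,C>0$, independent of $k$, such that on $[S,T]\times M$
\[
0\le(t-S)\log\max\big(\tr_{\omega_P}\omega_t^k,\ \tr_{\omega^k_t}\omega_P\big)\le Av^k+C .
\]
\end{theorem}

\begin{proof}
Write $\alpha=\omega^k_t$ and $\Box=\partial_t-\Delta_\alpha$. Let $\la_1,\dots,\la_n$ be the eigenvalues of $\alpha$ with respect to $\omega_P$, so that $\sigma=\sum\la_i$ and $\tau=\sum\la_i^{-1}$. The first inequality holds because $\sigma\tau\ge1$.

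Differentiating the equation gives $\partial_t\alpha=-\Ric(\alpha)+\eta$, where $\eta=\Ric(dV_X)$ is smooth on $X$ and hence satisfies $\pm\eta\le C\omega_P$. We have $\partial_t\sigma=\tr_{\omega_P}\partial_t\alpha$ and $\partial_t\tau=-\langle\partial_t\alpha,\omega_P\rangle_\alpha$. The Ricci terms therefore cancel against those of Lemma \ref{lem:AY}:
\[
\Box\log\sigma\le B_0\tau+\frac{\tr_{\omega_P}\eta}{\sigma},
\qquad
\Box\log\tau\le B_0\tau-\frac{\langle\eta,\omega_P\rangle_\alpha}{\tau}.
\]
Now $1/\sigma\le\tau$ and $|\langle\eta,\omega_P\rangle_\alpha|\le C\sum\la_i^{-2}\le C\tau^2$. So there is a uniform $B$ such that, for either choice $F=\sigma$ or $F=\tau$,
\[
\Box\log F\le B\tau,\qquad\log F\le\log n+\sum_i|\log\la_i| .
\]
On the other hand, Lemma \ref{lem:model}(1) and (2) give, for $t\in[S,T]$,
\[
\Box v^k=\log\frac{\alpha^n}{e^{\dot\p}dV_X}-n+\tr_\alpha(\omega+dd^c\p_t)\ge\sum_i\log\la_i+c\,\tau-C .
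\]
Fix $A\ge1$ such that $Ac\ge TB+1$ and $A\e>T$. Then
\[
\Box\big((t-S)\log F-Av^k\big)\le\sum_i\Big(|\log\la_i|-A\log\la_i-\frac1{\la_i}\Big)+C .
\]
The function $\la\mapsto|\log\la|-A\log\la-1/\la$ is bounded above on $(0,\infty)$. Hence, for a uniform constant $K$,
\[
H=(t-S)\log F-Av^k-K(t-S)
\]
satisfies $\Box H<0$ on $[S,T]\times M$.

By Lemma \ref{lem:model}(1) we have $c\,\omega\le\omega_P\le Ce^{-\ell}\omega$. Together with \eqref{eq:qual} and \eqref{eq:proper}, this gives $\log F\le-\ell+C_k$ and $v^k\ge-\e\ell-C_k$. Thus
\[
H\le(A\e-T)\ell+C_k ,
\]
which tends to $-\infty$ at $X\setminus M$. So $H$ attains its maximum on $[S,T]\times M$, and it does so at $t=S$ since $\Box H<0$. There $H=-Av^k_S\le C$ by Proposition \ref{pro:lower}. Hence $H\le C$ for both choices of $F$.
\end{proof}

\subsection{End of the proof}

The last tool is the interior parabolic Evans-Krylov and Schauder estimate \cite[Theorem 4.1.4]{BG13}, in the following form.

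\begin{lem}\label{lem:EK}
Let $S'<T$, and let $V,f$ be smooth on $[S',T]\times P$, with
\[
\dot V=\log\det(V_{i\bar j})+f,\qquad|V|+|\dot V|\le\Lambda,\qquad\Lambda^{-1}I\le(V_{i\bar j})\le\Lambda I .
\]
Then for each $q$, the $\mathcal C^q$-norm of $V(T,\cdot)$ on $\frac12P$ is bounded in terms of $n$, $q$, $\Lambda$, $T-S'$ and a $\mathcal C^{q'}$-norm of $f$, where $q'=q'(n,q)$.
\end{lem}

\begin{proof}[Proof of Theorem A]
Set $S'=(S+T)/2$ and fix $a\in M$. By Proposition \ref{pro:upper} and Dini's lemma, $v^k\le C$ on the compact set $[S',T]\times\Phi_a(P)$ for $k\ge k(a)$. Theorem \ref{thm:c2} then gives, on this set,
\begin{equation}\label{eq:final}
|v^k|\le C,\qquad C^{-1}\omega_P\le\omega^k_t\le C\omega_P ,
\end{equation}
where $C$ is independent of $a$ and of $k\geq k(a)$.

Let $G_a$ be the controlled potential of $\Phi_a^*(\omega+dd^c\p_t)$ given by Lemma \ref{lem:charts}, and set $V=G_a+v^k\circ\Phi_a$. Then $dd^cV=\Phi_a^*\omega^k_t$, and
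\[
(dd^cV)^n=e^{\dot V-\dot G_a}\,\Phi_a^*(e^{\dot\p}dV_X).
\]
By Lemma \ref{lem:charts} this reads $\dot V=\log\det(V_{i\bar j})+f_a$, with $f_a$ controlled. The bounds on $V$ and $(V_{i\bar j})$ required in Lemma \ref{lem:EK} follow from \eqref{eq:final}, and the bound on $\dot V$ follows from the equation. Hence $v^k_T\circ\Phi_a$ is bounded in every $\mathcal C^q(\frac12P)$, uniformly in $a$ and in $k\ge k(a)$.

By Proposition \ref{pro:unique}, $v^k_T$ decreases to $v:=\f_T-\p_T$. The convergence is therefore smooth, and $v\circ\Phi_a$ obeys the same bounds. So $v$ is bounded on $M$ together with all its covariant derivatives, and $\omega_T\simeq\omega_P$ on $M$. The forms $\Phi_a^*\omega_T$ are uniformly positive with uniformly bounded derivatives on $\frac12P$, so $\omega_T$ has bounded curvature on $M$.

Finally, the Poincar\'e-Lelong formula applied to $\f_T=\p_T+v$ gives, on $X$,
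\[
\omega_T=\sum_{j\in J}(m_j-T)[D_j]+\beta_T,\qquad\beta_T=(\theta_T+dd^cg)+dd^c(T\rho+v).
\]
The function $T\rho+v$ is $(\theta_T+dd^cg)$-psh on $M$ and bounded above, so it extends as such to $X$. Hence $\beta_T\ge0$. Its Lelong numbers vanish, because those of $\rho$ do and $v$ is bounded. By \cite{Siu74}, the restriction of a positive closed $(1,1)$-current to an irreducible divisor $E$ is $\nu[E]$, where $\nu$ is the generic Lelong number along $E$. So $\beta_T$ puts no mass on $X\setminus M$, and it is of Poincar\'e type.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The smooth form $\gamma=\omega-\sum_jm_j\Theta_j$ equals $\omega+dd^c\f_0$ off $D$, so $\gamma\ge0$. For any $T>0$,
\[
\{\omega\}-\sum_j\max(m_j-T,0)\{D_j\}=\{\gamma\}+\sum_j\min(m_j,T)\{D_j\}.
\]
If some $m_j$ is positive, this class is K\"ahler because the $D_j$ are ample. Otherwise it equals $\{\omega\}$. Thus Theorem A applies at every time $T>0$, which is the first assertion. When $T>\max_jm_j$ we have $M=X$, which gives the second.
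\end{proof}

\begin{remark}
The cohomological hypothesis of Theorem A is necessary. If the conclusion holds, then $\beta_T$ is a K\"ahler current with zero Lelong numbers in the class $\{\theta_T\}$. This class is then K\"ahler by Demailly's regularization theorem \cite{Dem92}.
\end{remark}

\end{document}
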